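\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{geometry,amssymb,mathrsfs,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\TT{\mathbb{T}^d}
\def\pat{\partial_t}
\def\D{\Delta}
\def\mA{\mathscr{A}}
\def\cE{\mathcal{E}}
\def\cD{\mathcal{D}}
\def\cA{\mathcal{A}}
\def\eps{\varepsilon}

\title[Crystal surface models with data of arbitrary size]{Decay to equilibrium for two crystal surface models with data of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the periodic crystal surface models
$$\pat u=\D e^{-\D u},\qquad \pat u=-u^2\D^2(u^3).$$
Granero-Belinch\'on and Magliocca proved exponential decay to equilibrium for data that are small in the Wiener algebra. We remove the size condition. In dimensions $d\le3$, every gradient flow solution is smooth after an explicit waiting time and then decays at the optimal exponential rate. Neither the time nor the constants depend on the datum. No such bound exists when $d\ge4$. For the first equation on the circle, the best waiting time lies between $1.189$ and $1.231$. We also find, for both equations, the largest ball on which the Wiener norm is a Lyapunov functional.
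\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

A crystal surface relaxes because atoms detach, diffuse and attach elsewhere. On large scales this process is described by degenerate parabolic equations of fourth order. We ask how two of them behave for large times when the initial surface is far from equilibrium. Throughout, $\TT=(\mathbb R/2\pi\mathbb Z)^d$.

\medskip

The first model, due to Krug, Dobbs \& Majaniemi \cite{KDM} (see also \cite{MW}), is
\begin{equation}\label{1u}
\pat u=\D e^{-\D u}\qquad\text{in }(0,\infty)\times\TT .
\end{equation}
Granero-Belinch\'on \& Magliocca \cite{GM} constructed global solutions, with $\|\D u\|_{L^\infty}$ decaying exponentially, when $d\le 2$ and the Wiener norm of $\D u_0$ is at most about $0.1$. Liu \& Strain \cite{LS} treated the whole space under the same restriction. Ambrose \cite{A} raised the constant to $1/4$ on the torus and proved analyticity. A general small data theory in Wiener spaces, including uniqueness, is developed in \cite{FGMP}.

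For large data, weak solutions were obtained by Liu \& Xu \cite{LX1} and, as gradient flows, by Gao, Liu \& Lu \cite{GLL1}. In these works $\D u$ may have a singular part, and the simulations in \cite{LS} indicate that $\D u$ does blow up for $u_0=3\sin x$. For a variant with evaporation, see \cite{GLLM,PX}.

\medskip

The second model, derived by Al Hajj Shehadeh, Kohn \& Weare \cite{AKW} for the slope of a step train, is
\begin{equation}\label{2u}
\pat u=-u^2\D^2(u^3)\qquad\text{in }(0,\infty)\times\TT .
\end{equation}
For $d=1$, Gao, Liu \& Lu \cite{GLL2} found weak solutions that are positive almost everywhere and converge to a constant, with no rate. Solutions containing measures are studied in \cite{LX2,GLLX}. Exponential decay is proved in \cite{GM} when $1/u_0-1$ has zero mean and Wiener norm at most $0.023$.

\medskip

As in \cite{GM}, we put $v=\D u$ in \eqref{1u} and $1+v=1/u$ in \eqref{2u}. This gives
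\begin{align}
\pat v&=\D^2e^{-v},& v(0)&=v_0,\label{1v}\\
\pat v&=\D^2(1+v)^{-3},& v(0)&=v_0,\label{2v}
\end{align}
with $v_0$ of zero mean. Our main result is that, for $d\le3$, the decay proved in \cite{GM} needs no restriction on the size of $v_0$. Whatever singularities occur, they are gone after a fixed time.

The reason is as follows. Both problems are gradient flows of a convex energy, and they remain so after a change of time that normalizes the energy. Hence the normalized speed decreases. This bounds the Wiener norm of $e^{-v}$, or of $(1+v)^{-3}$, relative to its mean, and the bound forces positivity after an explicit time.

\subsection{Notation \& basic tools}

All functions are real. Integrals over $\TT$ and Fourier coefficients refer to the normalized Lebesgue measure. We write $\bar f=\int f$ and $\|f\|^2=\int f^2$, and $\delta_0$ is the unit mass at the origin, so that $\widehat{\delta_0}\equiv1$. The Wiener space $\mA^\alpha$ has norm
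$$|f|_\alpha=\sum_{k\in\mathbb Z^d}|k|^\alpha|\widehat f(k)|,$$
and $\mA^0$ is a Banach algebra. The constant
$$\kappa_d=\sum_{k\ne0}|k|^{-4}$$
is finite exactly when $d\le3$, with $\kappa_1=\pi^4/45$, $\kappa_2\approx6.03$ and $\kappa_3\approx16.5$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{CS}
\|f-\bar f\|_{L^\infty}\le|f-\bar f|_0\le\sqrt{\kappa_d}\,\|\D f\|.
\end{equation}
We denote by $X$ the Hilbert space of distributions of zero mean with
$$\|f\|_X^2=\sum_{k\neq0}|k|^{-4}|\widehat f(k)|^2<\infty .$$
For $\phi\in H^2$ we have $(f,\D^2\phi)_X=\langle f,\phi\rangle$ and $\|\D^2\phi\|_X=\|\D\phi\|$.

Both problems read $\pat v=\D^2F(v)$, and we treat them together using this table.
$$
\begin{array}{c|ccccc}
&F(s)&\Phi(s)&B(w)&c&n\\\hline
\eqref{1v}&e^{-s}&e^{-s}&w\log w-w&1&1\\
\eqref{2v}&(1+s)^{-3},\ s>-1&\frac12(1+s)^{-2}&w-\frac32w^{2/3}&3&4/3
\end{array}
$$
In both cases
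$$\Phi'=-F,\qquad F'=-cF^n,\qquad B'=-F^{-1},\qquad c(2-n)\Phi=F^{2-n}.$$
Moreover $\Phi(s)=\max_{w\ge0}(-sw-B(w))$, with the maximum at $w=F(s)$. The energy is the convex, lower semicontinuous, nonnegative functional
\begin{equation}\label{energy}
\cE(v)=\sup\Big\{-\langle v,\phi\rangle-\int B(\phi):\ \phi\in C^\infty(\TT),\ \phi>0\Big\},\qquad v\in X.
\end{equation}
For a function $v$ with values in the domain of $F$ we have $\cE(v)\le\int\Phi(v)$.

We use the following facts from \cite[Chapter III]{Br}.
\begin{itemize}
\item[(B1)] Each $v_0$ in the closure of $\{\cE<\infty\}$ starts a unique gradient flow $v\in C([0,\infty);X)$, locally Lipschitz on $(0,\infty)$. For every $t>0$, and for $t=0$ if $\partial\cE(v_0)\ne\emptyset$, its right derivative exists and is minus the element of least norm in $\partial\cE(v(t))$. The distance between two flows is nonincreasing.
\item[(B2)] The function $\cE(v(t))$ is at most $\cE(v_0)$. It is locally Lipschitz on $(0,\infty)$, with derivative $-\|\pat v\|_X^2$ almost everywhere.
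\item[(B3)] A curve $v\in C([0,T];X)$ is the gradient flow from $v(0)$ if, for all $y\in X$, $\xi\in\partial\cE(y)$ and $s<t$,
$$\tfrac12\|v(t)-y\|_X^2-\tfrac12\|v(s)-y\|_X^2\le\int_s^t(\xi,y-v)_X .$$
\end{itemize}

\section{Main results \& discussion}

\subsection{Main results for data of arbitrary size}

A datum is \emph{admissible} if $v_0\in X$ and, in the case of \eqref{2v}, $v_0\ge-1$. For \eqref{1u} this only means that $u_0\in L^2$.

\begin{defin}\label{def}
Let $d\le3$. We denote by $\cD$ the set of $v\in X$ of the form
$$v=F^{-1}(w)+\mu,$$
where $w\in H^2(\TT)$ is positive almost everywhere, $F^{-1}(w)\in L^1$, and $\mu\ge0$ is a finite measure carried by $\{w=0\}$. A solution is a curve $v\in C([0,\infty);X)$, locally Lipschitz on $(0,\infty)$, such that $v(0)=v_0$, $v(t)\in\cD$ for all $t>0$, and $\pat v=\D^2w$ for almost every $t$.
\end{defin}

Here $w$ is continuous and $\mu$ is the singular part of $v$, so $v$ determines both. The condition on the support of $\mu$ matters: without it, $\frac12(\delta_0-1)$ would be a steady state (compare \cite{LX1}).

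We show below that these solutions are exactly the gradient flows of $\cE$, and that they include the bounded weak solutions of \cite{GM}. When $d\ge4$, ``solution'' means gradient flow of $\cE$.

\begin{theorem}\label{thm1}
Let $d\le3$. Put $T_*=\kappa_d$ for \eqref{1v} and $T_*=\kappa_d/4$ for \eqref{2v}. Every admissible datum has a unique solution, with the following properties. No constant depends on $v_0$.
\begin{enumerate}
\item[(i)] For all $t>0$ we have $\|w(t)\|_{H^2}\le C(1+t^{-1/n})$ and
\begin{equation}\label{main}
|w(t)-\bar w(t)|_0^2\le\frac{T_*}{t}\int w(t)^{2-n}.
\end{equation}
\item[(ii)] The solution is smooth on $(T_*,\infty)\times\TT$. For every $s>T_*$ and $j\ge0$,
\begin{equation}\label{decay}
|v(t)|_0+\|v(t)\|_{C^j}\le C(s,j)\,e^{-ct}\qquad\forall t\ge s.
\end{equation}
\item[(iii)] For \eqref{1v} and $t\ge s>\kappa_d$,
$$|v(t)|_0\le\frac{\sqrt{\kappa_d}}{\sqrt s-\sqrt{\kappa_d}}\,e^{-(t-s)}.$$
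\end{enumerate}
\end{theorem}

To measure how sharp this is, define the \emph{waiting time}
$$T_d=\inf\Big\{s>0:\ \sup_{v_0}\,\sup_{t\ge s}\|v(t)\|_{L^\infty}<\infty\Big\},$$
where $v_0$ ranges over the smooth admissible data. For $d\le3$, let
$$W_d(x)=\sum_{k\ne0}\frac{1-\cos(k\cdot x)}{|k|^4},\qquad \tau_d=\exp\int\log W_d .$$

\begin{theorem}\label{thm2}
\begin{enumerate}
\item[(i)] For both problems, $0<T_d\le T_*$ if $d\le3$, and $T_d=\infty$ if $d\ge4$. The rate $c$ in \eqref{decay} cannot be increased.
\item[(ii)] For \eqref{1v} with $d\le3$, the constant $T_*=\kappa_d$ in \eqref{main} is optimal, and
$$30e^{-4}\kappa_d\le\tau_d\le T_d\le\kappa_d .$$
\item[(iii)] For \eqref{1v} with $d=1$,
$$1.189<\frac{2\pi^4}{3e^4}=\tau_1\le T_1\le T^\sharp:=\frac{\tau_1}2\left(1+\sqrt{\frac{4(\pi^2+3)}{45}}\right)<1.231,$$
and Theorem \ref{thm1}(ii) holds with $T^\sharp$ in place of $T_*$.
\end{enumerate}
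\end{theorem}

\subsection{Main result for small data}

Small data need no waiting time. Let $G(r)=F(-r)$ and $\delta(r)=2c-G'(r)-3rG''(r)$, that is,
$$\delta(r)=2-(1+3r)e^r\ \text{ for \eqref{1v}},\qquad \delta(r)=6-\frac{3(1+11r)}{(1-r)^5}\ \text{ for \eqref{2v}},$$
with $r<1$ in the second case. The function $\delta$ is decreasing. Its zero is $r_*=0.208\ldots$ for \eqref{1v} and $r_*=0.0498\ldots$ for \eqref{2v}.

\begin{theorem}\label{thm3}
Let $d\le3$. If $v_0\in\mA^0$ has zero mean and $r=|v_0|_0<r_*$, then the solution is smooth for $t>0$, and for all $t\ge0$
\begin{equation}\label{small}
|v(t)|_0+\delta(r)\int_0^t|v(s)|_4\,ds\le r,\qquad |v(t)|_0\le re^{-\delta(r)t}.
\end{equation}
The radius $r_*$ is optimal. For each $r>r_*$ (with $r<1$ for \eqref{2v}), there is a trigonometric polynomial $v_0$ of zero mean with $|v_0|_0=r$ such that $|v(t)|_0>r$ for all small $t>0$.
\end{theorem}

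\subsection{Discussion}

In the original variables, Theorem \ref{thm1} says the following. Every $u_0\in L^2$ gives a solution of \eqref{1u} that is smooth for $t>\kappa_d$ and converges to $\bar u_0$ like $e^{-t}$ in every $C^j$ norm. For \eqref{2u}, the slope $u=w^{1/3}$ is smooth and positive for $t>\kappa_d/4$, and it converges to $1$ like $e^{-3t}$. To our knowledge, eventual boundedness of $v$ had not been proved for large data in either periodic problem.

Theorem \ref{thm3} contains the Wiener algebra theorems of \cite{GM}, with about twice the radius and a larger $\delta$. For \eqref{1v}, existence in this range is already in \cite{A}; the new points are \eqref{small} and the optimality of $r_*$.

Several ingredients are borrowed. The convex framework with singular measures follows \cite{GLL1,GLLX}, and we include a short periodic version for completeness. Monotone quotients and smoothing by homogeneity go back to Berryman \& Holland \cite{BH} and B\'enilan \& Crandall \cite{BC}; see \cite{BB} for abstract homogeneous flows. Convexity and solutions in separated variables were used for \eqref{2u}, with facet boundary conditions, in \cite{AKW,Xu}. For the one-dimensional thin film equation, positivity after a time depending on the datum is proved in \cite{BBD,BP}. The Fourier estimate behind Theorem \ref{thm3} refines that of \cite{GM,LS} by using that $v$ is real.

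We have not determined $T_d$ exactly. For \eqref{1v} on the circle our two bounds differ by less than $3.5\%$; we expect that $T_1=\tau_1$ but cannot prove it. For $d\ge4$ we only exclude bounds that are uniform in the datum.

\section{The problems with data of arbitrary size}

In this section $d\le3$, so $H^2(\TT)\subset C^{1/4}(\TT)$. Note that $T_*=\kappa_d/(cn)$.

\subsection{Construction of the solution}

For $v\in\cD$ put $\cA v=-\D^2w$.

\begin{proposition}[The subdifferential]\label{p:sub}
The operator $\partial\cE$ has domain $\cD$ and equals $\cA$. For $v\in\cD$,
\begin{equation}\label{Ew}
c(2-n)\,\cE(v)=\int w^{2-n}.
\end{equation}
\end{proposition}

\begin{proof}
By density, the supremum in \eqref{energy} may be taken over all $\phi\in H^2$ with $\phi\ge0$. For such $\phi$ and for $v\in\cD$,
$$-\langle v,\phi\rangle-\int B(\phi)\le\int\big(-F^{-1}(w)\phi-B(\phi)\big)\le\int\Phi(F^{-1}(w)),$$
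with equality for $\phi=w$. This proves \eqref{Ew}. It also gives, for every $y\in X$,
$$\cE(y)\ge-\langle y,w\rangle-\int B(w)=\cE(v)+(y-v,\cA v)_X .$$
Thus $\cA\subset\partial\cE$. Since $\partial\cE$ is monotone, equality follows once we show that $I+\cA$ is onto.

Let $g\in X$. We have $B(w)\ge w/2-C$ and $|\langle g,w\rangle|\le\|g\|_X\|\D w\|$. Hence the convex functional
$$\tfrac12\|\D w\|^2+\int B(w)+\langle g,w\rangle$$
has a minimizer $w$ among the nonnegative functions in $H^2$. Vary $w$ in a smooth direction $\phi\ge0$. The difference quotients of $B$ are monotone, so
$$\int\D w\,\D\phi+\int B'(w)\phi+\langle g,\phi\rangle\ge0,$$
where $B'(0)=-\infty$. The function $B'(w)$ is bounded above. Taking $\phi=1$ therefore shows that $w>0$ almost everywhere and $F^{-1}(w)\in L^1$.

The inequality now says that $\mu=g+\D^2w-F^{-1}(w)$ is a nonnegative measure. It vanishes on the open set $\{w>0\}$, where variations of both signs are allowed. So $v=g+\D^2w$ belongs to $\cD$, and $v+\cA v=g$.
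\end{proof}

Every admissible datum is a limit in $X$ of smooth elements of $\cD$, namely $(1-\eps)v_0*\eta_\eps$ with $\eta_\eps$ a mollifier. By (B1), it has a unique solution in the sense of Definition \ref{def}, and the right derivative of $v$ is $\D^2w(t)$ for every $t>0$.

\begin{proposition}[Bounded weak solutions]\label{p:ws}
Suppose that $v$ and $F(v)$ are bounded on $(0,T)\times\TT$, and that $v$ solves $\pat v=\D^2F(v)$ in distributions with datum $v_0$ of zero mean. Then $v$ is the solution of Definition \ref{def} on $[0,T]$.
\end{proposition}

\begin{proof}
The mean of $v$ is zero, $v\in L^2(0,T;L^2)$ and $\pat v\in L^2(0,T;H^{-4})$. Hence $v\in C([0,T];X)$, and the chain rule holds for the norm of $X$.

Let $y\in\cD$ and $y_\eps=y*\eta_\eps$. Since $\Phi$ is convex and decreasing, $\int\Phi(y_\eps)\le\cE(y)$. Therefore
\begin{align*}
\frac12\frac d{dt}\|v-y_\eps\|_X^2&=\int(v-y_\eps)F(v)\le\int\Phi(y_\eps)-\int\Phi(v)\\
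&\le\cE(y)-\cE(v)\le(\cA y,y-v)_X .
\end{align*}
Integrate in time, let $\eps\to0$, and apply (B3).
\end{proof}

\subsection{Estimates in the Wiener algebra}

For $v\in\cD$ define
$$N=\Big(\int w^{2-n}\Big)^{\frac1{2-n}},\qquad p=\frac wN,\qquad\theta=\sqrt{\kappa_d}\,\|\D p\|.$$
Since $\int F^{-1}(w)=-\mu(\TT)\le0$, Jensen's inequality gives $N\ge1$. H\"older's inequality gives $N\le\bar w$. Together with \eqref{CS}, these imply
\begin{equation}\label{theta}
|w/\bar w-1|_0\le\theta,\qquad \min w\ge1-\theta\ \text{ if }\theta\le1.
\end{equation}
We also have
\begin{equation}\label{min}
\min w\le1,
\end{equation}
since otherwise $\mu=0$ and $v=F^{-1}(w)<0$ could not have zero mean.

\begin{proposition}[Monotonicity of the normalized speed]\label{p:mon}
Along every solution, $\theta$ is nonincreasing on $(0,\infty)$, and
\begin{equation}\label{LY}
\theta(t)^2\le\frac{T_*}{t\,N(t)^n}\le\frac{T_*}t\qquad\forall t>0.
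\end{equation}
\end{proposition}

\begin{proof}
We first show that
\begin{equation}\label{mono}
\langle v_1-v_2,p_1-p_2\rangle\le0\qquad\forall v_1,v_2\in\cD.
\end{equation}
Since $p_i=0$ on the support of $\mu_i$, the singular parts contribute $-\int p_2\,d\mu_1-\int p_1\,d\mu_2\le0$.

For \eqref{1v} we have $\int p_1=\int p_2=1$, so the absolutely continuous parts contribute
$$-\int(p_1-p_2)(\log p_1-\log p_2)\le0 .$$
For \eqref{2v} we have $\int p_i^{2/3}=1$, and they contribute
$$N_1^{-1/3}\Big(1-\int p_2\,p_1^{-1/3}\Big)+N_2^{-1/3}\Big(1-\int p_1\,p_2^{-1/3}\Big).$$
Both brackets are nonpositive. Indeed, by H\"older's inequality,
$$1=\int\big(p_2\,p_1^{-1/3}\big)^{2/3}\big(p_1^{2/3}\big)^{1/3}\le\Big(\int p_2\,p_1^{-1/3}\Big)^{2/3}.$$
This proves \eqref{mono}.

By \eqref{Ew} and (B2), $N(t)$ is locally Lipschitz on $(0,\infty)$. Fix $t_0>0$ and let $V(\sigma)$ be the solution written in the time variable $\sigma=\int_{t_0}^tN$. Then $V$ is locally Lipschitz, and its right derivative is $\D^2p$ at every $\sigma$. By \eqref{mono}, $\|V(\sigma+h)-V(\sigma)\|_X$ is nonincreasing in $\sigma$ for each $h>0$. Dividing by $h$ and letting $h\to0$, we see that $\|\D p\|$, and hence $\theta$, is nonincreasing.

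Next, \eqref{Ew} and (B2) give $N'=-cN^{n-1}\|\D w\|^2$ almost everywhere. Thus
$$(N^{-n})'=cn\,\frac{\|\D w\|^2}{N^2}=\frac{\theta^2}{T_*}.$$
For $0<s<t$ it follows that
$$N(t)^{-n}\ge\frac1{T_*}\int_s^t\theta^2\ge\frac{t-s}{T_*}\,\theta(t)^2 .$$
Letting $s\to0$ gives \eqref{LY}.
\end{proof}

\subsection{Estimates in H\"older spaces}

\begin{proposition}[Positive solutions are smooth]\label{p:reg}
Suppose that $w(t)\ge m>0$ and $\|w(t)\|_{H^2}\le M$ for all $t\ge t_0>0$. Then $v$ is smooth on $(t_0,\infty)\times\TT$. For $\eta>0$, $j\ge0$ and $t\ge t_0+\eta$,
$$\|v(t)\|_{C^j}\le C(m,M,\eta,j)\sup_{[t-\eta,t]}\|v\|_{L^\infty}.$$
\end{proposition}

\begin{proof}
Here $\mu=0$, so $v=F^{-1}(w)$ is bounded in $C^{1/4}(\TT)$. It is also Lipschitz in time with values in $X$. Mollifying at scale $\eps$ gives
$$\|v(t)-v(t')\|_{L^\infty}\le C\big(\eps^{1/4}+\eps^{-7/2}|t-t'|\big).$$
The choice $\eps=|t-t'|^{1/4}$ shows that $v$ is uniformly H\"older continuous in space and time.

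The function $U=\D^{-2}v$ satisfies $\pat U=F(v)-\bar w$. By elliptic regularity and interpolation, $U$ lies in a parabolic H\"older space $C^{4+\alpha,1+\alpha/4}$ for some $\alpha>0$. A difference quotient $z$ of $U$, with spatial increment $h$, solves
$$\pat z+a\,\D^2z=0,\qquad a=-\int_0^1F'\big((1-\lambda)v+\lambda v(\cdot+h)\big)\,d\lambda .$$
The coefficient $a$ is H\"older continuous and lies between two positive constants, uniformly in $h$. By the interior Schauder estimate for linear parabolic equations of higher order \cite{E,So}, the $C^{4+\alpha,1+\alpha/4}$ norm of $z$ on a time interval is bounded by $C\sup|z|$ on an interval that starts earlier. Moreover $\sup|z|\le C\sup|v|$.

Letting $h\to0$ gives the same estimate for $\nabla U$, which solves $\pat z+cw^n\D^2z=0$. In particular the coefficient has gained one spatial derivative. Differentiating and iterating gives the stated bounds. The time derivatives are then controlled by the equation.
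\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Existence and uniqueness were shown above. The first inequality in \eqref{LY} reads
\begin{equation}\label{LY2}
\kappa_d\|\D w\|^2\le\frac{T_*}t\int w^{2-n}\le\frac{T_*}t\,\bar w^{\,2-n}.
\end{equation}
With \eqref{CS}, this proves \eqref{main}. If $\bar w\ge2$, then \eqref{min} and \eqref{main} give
$$\frac{\bar w^2}4\le(\bar w-1)^2\le\frac{T_*}t\,\bar w^{\,2-n}.$$
Hence $\bar w\le C(1+t^{-1/n})$ in all cases, and \eqref{LY2} completes (i).

Let $t\ge s>T_*$. Then $\theta(t)\le\theta_s:=\sqrt{T_*/s}<1$, so $w\ge1-\theta_s$ by \eqref{theta}. By Proposition \ref{p:reg}, the solution is smooth for $t>T_*$, and there $\pat w=-cw^n\D^2w$.

We now estimate the decay of $\theta$. If $\theta$ vanishes at some time, then $v=0$ from that time on, so we may assume $\theta>0$. Put
$$z=\D^2w,\qquad E=\|\D w\|^2=\int wz,\qquad\lambda=\frac{E}{\int w^{2-n}}.$$
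We have $E'=-2c\int w^nz^2$ and $N'/N=-c\lambda$. Therefore
$$\frac{\theta'}\theta=-\frac cE\Big(\int w^nz^2-\lambda E\Big)=-\frac cE\,Q,\qquad Q=\int w^n\big(z-\lambda w^{1-n}\big)^2 .$$
Let $m=\min w$, and choose $b$ with $\int w^{1-n}(w-b)=0$. This $b$ minimizes $\int w^{1-n}(w-b)^2$. Since $n\ge1$, Poincar\'e's inequality gives
$$\int w^{-n}(w-b)^2\le m^{-1}\int w^{1-n}(w-\bar w)^2\le m^{-n}E .$$
As $\int z=0$, the Cauchy--Schwarz inequality yields
$$E^2=\Big(\int(w-b)\big(z-\lambda w^{1-n}\big)\Big)^2\le m^{-n}E\,Q .$$
Thus $Q\ge m^nE$, and by \eqref{theta},
\begin{equation}\label{ode}
\theta'\le-c\,\theta(1-\theta)^n .
\end{equation}
For $t\ge s$, this implies both $(\log\theta)'\le-c+cn\theta$ and $c\theta\le-(1-\theta_s)^{-n}\theta'$. Consequently
$$\theta(t)\le\theta_s\exp\Big(\frac{n\theta_s}{(1-\theta_s)^n}\Big)e^{-c(t-s)}.$$

To return to $v$, write $w=\bar w(1+g)$, with $|g|_0\le\theta$ and $\bar w\ge1$. Then $v=-\log\bar w-\log(1+g)$ for \eqref{1v}, and $v=\bar w^{-1/3}(1+g)^{-1/3}-1$ for \eqref{2v}. Expanding in powers of $g$ and using $\widehat v(0)=0$, we obtain
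$$|v|_0\le-\log(1-\theta)\le\frac\theta{1-\theta}\qquad\text{and}\qquad|v|_0\le(1-\theta)^{-1/3}-1,$$
respectively. This proves the Wiener part of \eqref{decay}. The $C^j$ part follows from Proposition \ref{p:reg}, applied with $t_0$ between $T_*$ and $s$.

Finally, when $c=n=1$, \eqref{ode} says that $e^t\theta/(1-\theta)$ is nonincreasing. This gives (iii). \qed

\section{The waiting time}

\subsection{Singular solutions in separated variables}

\begin{proposition}[Solutions with an atom]\label{p:atom}
Let $d\le3$. For each problem there are $\tau>0$ and a locally Lipschitz curve $v_*:(0,\tau)\to X$, with values in $\cD$, such that $\pat v_*=\D^2w_*$ and $v_*(t)$ has an atom for every $t$. For \eqref{1v} one can take $\tau=\tau_d$ and $w_*=W_d/t$. Moreover,
$$\tau_1=\frac{2\pi^4}{3e^4},\qquad \tau_d\ge30e^{-4}\kappa_d.$$
\end{proposition}

\begin{proof}
We have $W_d\in H^2$, $W_d(0)=0$ and $\D^2W_d=1-\delta_0$. On $[0,2\pi]$,
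$$W_1(x)=\frac{x^2(2\pi-x)^2}{24}.$$
This gives the value of $\tau_1$, and $\tau_1=30e^{-4}\kappa_1$.

Let $q$ run over the primitive vectors of $\mathbb Z^d$, up to sign. Then
$$W_d(x)=\sum_q|q|^{-4}W_1(q\cdot x),\qquad\kappa_d=\kappa_1\sum_q|q|^{-4}.$$
Each $q\cdot x$ is uniformly distributed on the circle. Concavity of the logarithm therefore gives $\tau_d\ge\tau_1\kappa_d/\kappa_1$. Also $W_d(x)\ge W_1(x_1)$, so $\log W_d$ and $W_d^{-1/3}$ are integrable.

For \eqref{1v}, take
$$v_*(t)=-\log\frac{W_d}t+\Big(\log\frac{\tau_d}t\Big)\delta_0,\qquad0<t<\tau_d .$$
This has zero mean, and it belongs to $X$ because $d\le3$. Its time derivative is $(1-\delta_0)/t=\D^2(W_d/t)$.

For \eqref{2v}, consider the even positive sequences $b=(b_k)_{k\ne0}$ with $\log b$ bounded. They form a complete metric space under $\sup_k|\log b_k-\log\tilde b_k|$. Put
$$Y_b=\sum_{k\ne0}b_k\frac{1-\cos(k\cdot x)}{|k|^4},\qquad(\mathcal Tb)_k=\frac14\int Y_b^{-1/3}\big(1-\cos(k\cdot x)\big).$$
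Since $Y_b$ is comparable to $W_d$, the map $\mathcal T$ preserves this space. It reverses order and is homogeneous of degree $-1/3$, so it is a contraction with constant $1/3$. At its fixed point, $\rho=Y_b^{-1/3}$ satisfies $\D^2Y_b=\frac14(\rho-\bar\rho\,\delta_0)$. We can then take
$$v_*(t)=t^{1/4}\rho-1+(1-t^{1/4}\bar\rho)\,\delta_0,\qquad w_*=t^{-3/4}Y_b,\qquad\tau=\bar\rho^{\,-4}.\qedhere$$
\end{proof}

\subsection{Estimates on the circle}

\begin{proposition}[A criterion for positivity]\label{p:circle}
Let $d=1$ and $t>0$. Suppose that $w\in H^2(\mathbb T)$ is nonnegative, vanishes at some point, and satisfies $\int\log w\ge0$ and $t\|w''\|^2\le\bar w$. Then $t\le T^\sharp$.
\end{proposition}

\begin{proof}
Place the zero at the origin, and put $x=2\pi y$ and $t'=t/(2\pi)^4$. In this proof, derivatives and norms refer to $y\in(0,1)$. The function $w$ is $C^1$ and has a minimum at the origin, so $w\in H^2_0(0,1)$. Its hypothesis becomes $t'\|w''\|^2\le\int w$.

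Let $P=y^2(1-y)^2/24$, so that $P''''=1$ and $\int w=\int P''w''$. The hypothesis is then equivalent to
\begin{equation}\label{ball}
\big\|t'w''-\tfrac12P''\big\|\le\tfrac12\|P''\|,\qquad\text{where }\ \|P''\|^2=\int P=\frac1{720}.
\end{equation}

Let $L=\log\frac y{1-y}$, $h=(2y-1)L$ and $\psi=24(h-1)$. A direct computation gives $\psi''=1/P$. For $f\in H_0^2(0,1)$ we have $f=O(y^{3/2})$ and $f'=O(y^{1/2})$ near $0$, and similarly near $1$. Integrating by parts twice,
$$\int\frac fP=\int\psi f''.$$
In particular $\int\psi P''=1$.

One integration by parts gives $\int h=1$. Differentiating the Beta integral gives
$$\int L^2=\frac{\pi^2}3,\qquad\int y(1-y)L^2=\frac{\pi^2}{18}-\frac13 .$$
Since $(2y-1)^2=1-4y(1-y)$, we get $\int h^2=\pi^2/9+4/3$. Therefore
$$\|\psi\|^2\|P''\|^2=\frac{576}{720}\Big(\frac{\pi^2}9+\frac13\Big)=\frac{4(\pi^2+3)}{45}.$$
Jensen's inequality, the condition $\int\log w\ge0$ and \eqref{ball} now give
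$$t'\exp\Big(-\int\log P\Big)\le t'\int\frac wP=\int\psi\,t'w''\le\frac12+\frac12\|\psi\|\,\|P''\| .$$
Since $(2\pi)^4\exp\int\log P=\tau_1$, this says that $t\le T^\sharp$.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

\emph{Bounds for $d\le3$.} Theorem \ref{thm1} gives $T_d\le T_*$. Take $v_*$ and $\tau$ from Proposition \ref{p:atom}. Given $0<t<\tau$, choose $0<s<\tau-t$. By monotonicity of $\cA$, the solution with datum $v_*(s)$ equals $v_*(s+\cdot)$ on $[0,t]$.

By (B1), the solutions with the smooth data $v_*(s)*\eta_\eps$ converge in $X$, at time $t$, to $v_*(s+t)$. This limit has an atom, so their $L^\infty$ norms at time $t$ are unbounded. Hence $T_d\ge\tau$.

For \eqref{1v}, the solution $v_*(s+\cdot)$ satisfies
$$|w-\bar w|_0^2=\frac{\kappa_d^2}{(t+s)^2}=\frac{\kappa_d}{t+s}\,\bar w .$$
Letting $s\to0$ shows that the constant in \eqref{main} is optimal. This proves (ii).

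\emph{The circle.} For \eqref{1v} with $d=1$, fix $s>T^\sharp$ and let
$$\mathcal K=\Big\{w\in H^2:\ w\ge0,\ \ \min w\le1,\ \ \int\log w\ge0,\ \ s\|w''\|^2\le\bar w\Big\}.$$
Every solution has $w(t)\in\mathcal K$ for $t\ge s$. This follows from \eqref{min}, \eqref{LY2} and $\int\log w=\mu(\mathbb T)$.

The set $\mathcal K$ is bounded in $H^2$, by the argument used for Theorem \ref{thm1}(i). It is closed under uniform convergence, by weak lower semicontinuity and Fatou's lemma. So it is compact in $C(\mathbb T)$. No element vanishes, by Proposition \ref{p:circle}, so its elements have a common positive lower bound.

Proposition \ref{p:reg} now gives smoothness for $t>s$. It also bounds every $C^j$ norm, and hence $|v|_0$, on $[s+\eta,\infty)$ for each $\eta>0$, independently of the datum. Combining this with \eqref{decay} for large times proves (iii).

\emph{Dimensions $d\ge4$.} Let $K_J\ge0$ be the product Fej\'er kernel, and take $v_0=\frac12(K_J-1)$. Then $\cE(v_0)\le\Phi(-1/2)$. By (B2), $\|v(t)-v_0\|_X^2\le t\,\Phi(-1/2)$. On the other hand, $\|v_0\|_X^2\to\kappa_d/4=\infty$ as $J\to\infty$. Thus, for every fixed $t$,
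$$\|v(t)\|_{L^\infty}\ge\|v(t)\|_X\to\infty .$$

\emph{The rate.} We use Theorem \ref{thm3}, whose proof does not rely on this section. Take $v_0=\eps\cos x_1$, with $\eps$ so small that $\delta(\eps)\ge3c/4$. For $k=(1,0,\dots,0)$, \eqref{small} gives
$$\frac d{dt}\big(e^{ct}\widehat v(k,t)\big)=e^{ct}\,O(|v|_0^2)=O(\eps^2e^{-ct/2}).$$
So $e^{ct}\widehat v(k,t)$ tends to $\eps/2+O(\eps^2)$, which is nonzero for small $\eps$. \qed

\section{The problems with small data}

Write $G(r)=\sum_{j\ge0}a_jr^j$. Then $a_j>0$, $a_1=c$ and $F(v)=\sum_ja_j(-v)^j$. Moreover,
\begin{equation}\label{series}
\delta(r)=c-\sum_{j\ge2}a_j(3j^2-2j)r^{j-1}.
\end{equation}

\subsection{Estimates for powers in the Wiener algebra}

\begin{proposition}[Powers of a real function]\label{p:pow}
For every real trigonometric polynomial $v$ and every $j\ge2$,
$$|v^j|_4\le(3j^2-2j)\,|v|_0^{j-1}|v|_4 .$$
\end{proposition}

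\begin{proof}
Assume $v\ne0$. Let $\xi_1,\dots,\xi_j$ be independent random vectors, each equal to $k$ with probability $|\widehat v(k)|/|v|_0$. They are symmetric, because $v$ is real. We have
$$|v^j|_4\le|v|_0^j\;\mathbb E|\xi_1+\dots+\xi_j|^4 .$$
Expand the fourth power as a sum of terms $(\xi_{i_1}\cdot\xi_{i_2})(\xi_{i_3}\cdot\xi_{i_4})$. A term in which some index occurs exactly once has zero expectation. There remain $j+3j(j-1)$ terms. By H\"older's inequality, each has expectation at most $\mathbb E|\xi_1|^4=|v|_4/|v|_0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm3}}

\emph{The estimates.} Let $\Pi_J$ be the projection onto the modes $0<|k|\le J$. Consider the system of ordinary differential equations
$$\pat v_J=\Pi_J\D^2F(v_J),\qquad v_J(0)=\Pi_Jv_0 .$$
By Proposition \ref{p:pow} and \eqref{series}, for almost every $t$,
$$\frac d{dt}|v_J|_0\le-c|v_J|_4+\sum_{j\ge2}a_j|v_J^j|_4\le-\delta(|v_J|_0)\,|v_J|_4 .$$
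Since $\delta(r)>0$, the norm $|v_J|_0$ never exceeds $r$. Thus $v_J$ is global. Using $|v_J|_4\ge|v_J|_0$, we see that it satisfies \eqref{small}.

Each Fourier coefficient of $v_J$ is Lipschitz in time, uniformly in $J$. Along a subsequence, all the coefficients therefore converge locally uniformly in time. The bound in $L^1(0,\infty;\mA^4)$ improves this to convergence in $L^1(0,T;\mA^0)$ for every $T$.

The limit $v$ is a distributional solution, and it satisfies \eqref{small} by Fatou's lemma. Proposition \ref{p:ws} identifies it with the solution of Definition \ref{def}. Since $w=F(v)\ge F(r)$, it is smooth for $t>0$ by Theorem \ref{thm1}(i) and Proposition \ref{p:reg}.

\emph{Optimality.} Let $r>r_*$, so that $\delta(r)<0$. We use data that depend only on $x_1$. For a large integer $M$, put $K=M^{M+2}$ and
$$k_i=K+M^i\quad(1\le i\le M),\qquad\Lambda=\{\pm k_1,\dots,\pm k_M\},\qquad v_0=-\frac rM\sum_{i=1}^M\cos(k_ix_1).$$
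Then $|v_0|_0=r$. Let $S_j$ be the sum of $j$ independent steps, each uniformly distributed on $\Lambda$. The Fourier coefficients of $w_0=F(v_0)$ are
$$\widehat w_0(k)=\sum_ja_jr^j\,\mathbb P(S_j=k)\ge0 .$$
By (B1), $\widehat v(k,\cdot)$ has right derivative $k^4\widehat w_0(k)$ at $t=0$. Now $\widehat v_0$ is negative on $\Lambda$ and zero elsewhere. So the right derivative of $|\widehat v(k,\cdot)|$ is $-k^4\widehat w_0(k)$ on $\Lambda$, and $k^4\widehat w_0(k)$ off $\Lambda$. By Fatou's lemma,
$$\liminf_{t\to0^+}\frac{|v(t)|_0-r}t\ge\Sigma_M:=\sum_{j\ge1}a_jr^j\Big(\mathbb E\,S_j^4-2\,\mathbb E\big[S_j^4\,\mathbf 1_{\{S_j\in\Lambda\}}\big]\Big).$$

An integer relation $\sum_im_ik_i=0$ with $\sum_i|m_i|<M$ must be trivial, as one sees by looking at the lowest power of $M$. Hence, for $2\le j<M-1$, the event $S_j\in\Lambda$ requires two steps with the same absolute value. This has probability at most $j^2/M$.

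Also $k_i/K\to1$ uniformly in $i$ as $M\to\infty$. For fixed $j\geq 2$, the bracket in $\Sigma_M$ divided by $K^4$ therefore tends to $3j^2-2j$. For $j=1$ it tends to $-1$. Since $|S_j|\le2jK$, dominated convergence and \eqref{series} give
$$K^{-4}\Sigma_M\longrightarrow-cr+\sum_{j\ge2}a_j(3j^2-2j)r^j=-r\,\delta(r)>0 .$$
For large $M$, it follows that $|v(t)|_0>r$ for all small $t>0$. \qed

\begin{thebibliography}{99}
\bibitem{AKW} H. Al Hajj Shehadeh, R. V. Kohn, J. Weare, The evolution of a crystal surface: analysis of a one-dimensional step train connecting two facets in the ADL regime, \emph{Phys. D} 240 (2011).
\bibitem{A} D. M. Ambrose, The radius of analyticity for solutions to a problem in epitaxial growth on the torus, \emph{Bull. Lond. Math. Soc.} 51 (2019).
\bibitem{BC} P. B\'enilan, M. G. Crandall, Regularizing effects of homogeneous evolution equations, in \emph{Contributions to Analysis and Geometry}, Johns Hopkins Univ. Press, 1981.
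\bibitem{BBD} E. Beretta, M. Bertsch, R. Dal Passo, Nonnegative solutions of a fourth-order nonlinear degenerate parabolic equation, \emph{Arch. Rational Mech. Anal.} 129 (1995).
\bibitem{BH} J. G. Berryman, C. J. Holland, Stability of the separable solution for fast diffusion, \emph{Arch. Rational Mech. Anal.} 74 (1980).
\bibitem{BP} A. L. Bertozzi, M. Pugh, The lubrication approximation for thin viscous films: regularity and long-time behavior of weak solutions, \emph{Comm. Pure Appl. Math.} 49 (1996).
\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{BB} L. Bungert, M. Burger, Asymptotic profiles of nonlinear homogeneous evolution equations of gradient flow type, arXiv:1906.09856.
\bibitem{E} S. D. Eidelman, \emph{Parabolic Systems}, North-Holland, 1969.
\bibitem{FGMP} F. Fanelli, R. Granero-Belinch\'on, M. Magliocca, M. Pageard, Remarks on some quasi-linear fourth order parabolic equations arising in mathematical physics, arXiv:2607.27451.
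\bibitem{GLL2} Y. Gao, J.-G. Liu, J. Lu, Weak solution of a continuum model for vicinal surface in the attachment-detachment-limited regime, \emph{SIAM J. Math. Anal.} 49 (2017).
\bibitem{GLLM} Y. Gao, J.-G. Liu, J. Lu, J. L. Marzuola, Analysis of a continuum theory for broken bond crystal surface models with evaporation and deposition effects, arXiv:1905.00179.
\bibitem{GLL1} Y. Gao, J.-G. Liu, X. Y. Lu, Gradient flow approach to an exponential thin film equation: global existence and latent singularity, arXiv:1710.06995.
\bibitem{GLLX} Y. Gao, J.-G. Liu, X. Y. Lu, X. Xu, Maximal monotone operator theory and its applications to thin film equation in epitaxial growth on vicinal surface, \emph{Calc. Var. Partial Differential Equations} 57 (2018).
\bibitem{GM} R. Granero-Belinch\'on, M. Magliocca, Global existence and decay to equilibrium for some crystal surface models, \emph{Discrete Contin. Dyn. Syst.} 39 (2019); arXiv:1804.09645.
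\bibitem{KDM} J. Krug, H. T. Dobbs, S. Majaniemi, Adatom mobility for the solid-on-solid model, \emph{Z. Phys. B} 97 (1995).
\bibitem{LS} J.-G. Liu, R. M. Strain, Global stability for solutions to the exponential PDE describing epitaxial growth, \emph{Interfaces Free Bound.} 21 (2019).
\bibitem{LX1} J.-G. Liu, X. Xu, Existence theorems for a multidimensional crystal surface model, \emph{SIAM J. Math. Anal.} 48 (2016).
\bibitem{LX2} J.-G. Liu, X. Xu, Analytical validation of a continuum model for the evolution of a crystal surface in multiple space dimensions, \emph{SIAM J. Math. Anal.} 49 (2017).
\bibitem{MW} J. L. Marzuola, J. Weare, Relaxation of a family of broken-bond crystal-surface models, \emph{Phys. Rev. E} 88 (2013).
\bibitem{PX} B. C. Price, X. Xu, Strong solutions to a fourth order exponential PDE describing epitaxial growth, \emph{J. Differential Equations} 306 (2022).
\bibitem{So} V. A. Solonnikov, On boundary value problems for linear parabolic systems of differential equations of general form, \emph{Trudy Mat. Inst. Steklov.} 83 (1965).
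\bibitem{Xu} X. Xu, Special solutions to a fourth-order nonlinear parabolic equation in non-divergence form, arXiv:1808.09393.
\end{thebibliography}

\end{document}
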